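\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\co}{\mathrm{co}}
\newcommand{\act}{\triangleleft}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Integrality of centers of comodule algebras]{Yetter--Drinfeld algebras and integrality of centers of comodule algebras over invariants}
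\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Hopf algebra of finite dimension $d$ over an algebraically closed field, and let $A$ be a $K$-comodule algebra with center $Z$ and without nonzero nilpotent costable ideals. We prove that if $Z$ is Noetherian and weakly normal (in characteristic zero, seminormal), then every element of $Z$ satisfies a monic equation of degree $d$ over $Z\cap A^K$. The algebra $A$ need not be finite over $Z$ or satisfy a polynomial identity. If $Z$ is any domain, the degree of its quotient field over that of $Z\cap A^K$ divides $d$. For a class of Hopf algebras in characteristic zero which includes small quantum groups, we prove integrality for all prime PI algebras with Noetherian center, with no normality assumption. On the other hand, integrality can fail when $Z$ is not reduced, even if $Z$ is finitely generated and $A$ is finite over it. The proofs use commutative algebras in the category of Yetter--Drinfeld modules.
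\end{abstract}

\maketitle

\section{Introduction}

This paper is about Noether's integrality theorem for Hopf coactions on noncommutative algebras. Let $K$ be a Hopf algebra of finite dimension $d$ over an algebraically closed field $k$. Let $A\ne0$ be a $K$-comodule algebra, $Z$ its center, $Q$ the total quotient ring of $Z$, and $Z^K=Z\cap A^K$. One calls $A$ \emph{$K$-semiprime} if it has no nonzero nilpotent costable ideals. Skryabin \cite{S1} proved that a commutative $K$-semiprime algebra is integral over its invariants. Examples of Zhu \cite{Zh} show that in characteristic zero the hypothesis is needed.

For noncommutative $A$ the coaction need not preserve $Z$. Nevertheless, Etingof \cite[Theorems 3.1, 5.1]{Et} proved that $Z$ is integral over $Z^K$ provided that $A$ is a finite $Z$-module, $Q\otimes_ZA$ is semisimple, and either $Z$ is integrally closed and $A$ is torsion-free over it, or $A$ is projective over $Z$. The projective case was obtained independently by Eryashkin \cite{Er1}, who does not need $Z$ to be reduced. Results under restrictions on the coradical of $K^*$ appear in \cite{T,EW,Er2}. See \cite{S3} for a survey.

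Our main result, Theorem \ref{main}, replaces the conditions on $A$ by Skryabin's condition and weakens the condition on $Z$. If $A$ is $K$-semiprime and $Z$ is Noetherian and weakly normal, then each element of $Z$ is a root of a monic polynomial of degree $d$ over $Z^K$. No polynomial identity is assumed, the center may have singularities such as normal crossings, and the bound $d$ cannot be lowered. The theorem also covers the non-Noetherian centers allowed in \cite{Et}, so it contains both integrality theorems of that paper. In addition, it extends Etingof's divisibility theorem to every $K$-semiprime algebra whose center is a domain, for instance to all prime algebras.

It is natural to ask whether any condition on $Z$ is needed when $A$ is finite over a finitely generated center. In characteristic zero the answer is yes. For every unimodular nonsemisimple $K$ we construct a $K$-semiprime algebra of this kind which is neither integral nor finite over $A^K$ (Theorem \ref{counter}). Thus the direct noncommutative analogue of Skryabin's theorem is false.

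The center in this example is not reduced. For prime PI algebras with Noetherian center in characteristic zero, we remove the normality assumption completely when the Drinfeld element of the double of $K$ satisfies a Lefschetz-type condition (Theorem \ref{sing}). We verify this condition for small quantum groups, their Borel subalgebras, and the duals and twists of these (Corollary \ref{quantum}). We do not prove it for all $K$. So the case of a general $K$ in characteristic zero, coacting on a prime algebra with non-seminormal center, is not settled here.

Instead of the Galois bimodules of \cite{Et}, we use the centralizer $C$ of $A$ in $A\#K^*$. It is commutative in the category of Yetter--Drinfeld modules, and therefore it is a PI algebra even when $A$ is not. The structure theorems of Skryabin and Eryashkin then let us attach to each $z\in Z$ a polynomial $\chi_z$ of degree $d$, whose coefficients are fractions of central invariants. The main point is that these coefficients have a well defined value at every point of $\Spec Z$. For weakly normal $Z$ this forces them to lie in $Z$.

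Section 2 contains the results on Yetter--Drinfeld algebras. Section 3 contains the main theorem, its consequences and the counterexample. Section 4 treats centers with arbitrary singularities in characteristic zero.

\section{Commutative Yetter--Drinfeld algebras}

\subsection{Braided commutative algebras}

Put $H=K^*$, so that a right $K$-comodule algebra is a left $H$-module algebra. We use Sweedler's notation without summation signs, and $\otimes$ means $\otimes_k$. Let $\Y$ be the category of right-right Yetter--Drinfeld modules over $H$. Its objects have a right action $x\act h$ and a right coaction $\delta(x)=x_0\otimes x_1$ such that
$$
\delta(x\act h)=(x_0\act h_2)\otimes S(h_1)x_1h_3 .
$$
The braiding is $x\otimes y\mapsto y_0\otimes(x\act y_1)$. We identify $\Y$ with the category of left modules over the Drinfeld double $D$, a quasitriangular Hopf algebra of dimension $d^2$. The subalgebra $K\subset D$ acts by $f\cdot x=x_0f(x_1)$.

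The word \emph{stable} will mean $D$-stable. A nonzero algebra in $\Y$ is \emph{$D$-simple} if it has no nonzero proper stable ideals, \emph{$D$-prime} if products of nonzero stable ideals are nonzero, and \emph{$D$-semiprime} if it has no nonzero nilpotent stable ideals. In a $D$-semiprime algebra the $D$-prime ideals have zero intersection \cite[\S1]{S3}. An \emph{equivariant module} is a module in $\Y$.

An algebra $C$ in $\Y$ is \emph{braided commutative} (quantum commutative in \cite{CW}) if
\begin{equation}\label{comm}
xy=y_0(x\act y_1),\qquad x,y\in C.
\end{equation}
Let $C^{\co}=\{x\in C:\delta(x)=x\otimes1\}$, and let $C^D\subset C^{\co}$ be the algebra of $D$-invariants. By (\ref{comm}), $C^{\co}$ is central, and $UV=VU$ for stable subspaces $U,V\subset C$. In particular, stable left ideals are two-sided.

\subsection{The algebra attached to a coaction}

Let $C(A)$ be the centralizer of $A$ in the smash product $A\#H$. It is a subcomodule for the coaction $ah\mapsto ah_1\otimes h_2$, and it carries the Miyashita--Ulbrich action $x\act h=S(h_1)xh_2$. These make it an algebra in $\Y$, which is braided commutative because
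\begin{equation}\label{mu}
xh=h_1(x\act h_2).
\end{equation}
This well known algebra is the full center of $A$, see \cite{Da}.

\begin{proposition}\label{full}
Let $C=C(A)$.

(i) We have $C^{\co}=Z$ and $C^D=Z^K$.

(ii) If $A$ is $K$-semiprime, then $C$ is $D$-semiprime.

(iii) If $A$ is a finite $Z$-module, then $C$ is integral over $Z$.

(iv) There is a homomorphism of $Z$-algebras $C\to A^{\rm op}$.
\end{proposition}

\begin{proof}
(i) The coinvariants of $A\#H$ are $A$, so $C^{\co}=Z$. An element of $Z$ is invariant under $\act$ exactly when it commutes with $H$, that is, when it lies in $A^K$.

(ii) Let $I\ne0$ be a stable ideal of $C$ with $I^2=0$. By (\ref{mu}), $J=(A\#H)I$ is a two-sided ideal with $J^2=0$. It is a nonzero Hopf module over $H$, so its space of coinvariants $J\cap A$ is nonzero. But $J\cap A$ is an $H$-stable ideal of $A$ of square zero.

(iii) The algebra $C$ acts faithfully and $Z$-linearly on the finite $Z$-module $A\#H$.

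(iv) In the natural action of $A\#H$ on $A$, the algebra $C$ acts by endomorphisms of the left $A$-module $A$.
\end{proof}

\subsection{Simple algebras}

We need two results which hold for any finite dimensional Hopf algebra $D$.

\begin{theorem}\label{known}
(i) (Skryabin \cite{S2}; see \cite[Theorem 2.1]{S3}.) If $B$ is a semilocal $D$-simple module algebra and $M$ is an equivariant left $B$-module, then $M^l$ is $B$-free for some $l\ge1$.

(ii) (Eryashkin \cite{Er1}.) A $D$-prime PI module algebra has a classical quotient ring, to which the action extends. This ring is $D$-simple and is finite dimensional over its field of central invariants.
\end{theorem}

Call a braided commutative algebra $B$ \emph{finite simple} if it is $D$-simple and finite dimensional over the field $B^D$.

\begin{lemma}\label{hull}
Let $C$ be braided commutative.

(i) $C$ is a PI algebra.

(ii) If $\p$ is a $D$-prime ideal, then $C/\p$ embeds into a finite simple algebra $B_\p$ and spans it over $F_\p:=B_\p^D$. We have $C/\p=B_\p$ if $C/\p$ is $D$-simple or is finite dimensional over $k$.
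\end{lemma}

\begin{proof}
(i) We use a counting argument of a kind familiar in PI theory, cf.\ \cite{BL}. The multiplication $\mu:C^{\otimes n}\to C$ is invariant under the braid group. A braid acts as a permutation of the factors composed with an element of $D^{\otimes n}$. So for each $\sigma\in S_n$ there is $\xi_\sigma\in D^{\otimes n}$ with
$$
x_{\sigma(1)}\cdots x_{\sigma(n)}=\mu\bigl(\xi_\sigma(x_1\otimes\cdots\otimes x_n)\bigr)\quad\text{for all }x_i\in C.
$$
When $n!>d^{2n}$, the $\xi_\sigma$ are linearly dependent, and a dependence gives an identity.

(ii) Let $B_\p$ be the quotient ring from Theorem \ref{known}(ii), and $F_\p$ its field of central invariants. The $F_\p$-span of $C/\p$ is a finite dimensional subalgebra. It therefore contains the inverses of the regular elements of $C/\p$, and so equals $B_\p$. Hence $B_\p$ is braided commutative and $B_\p^D=F_\p$. For $f\in F_\p$, the elements $x\in C/\p$ with $fx\in C/\p$ form a nonzero stable ideal. If $C/\p$ is $D$-simple, it follows that $F_\p\subset C/\p$, so $C/\p=B_\p$. Finally, a finite dimensional algebra is its own quotient ring.
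\end{proof}

\begin{lemma}\label{free}
Let $B$ be finite simple and $F=B^D$.

(i) The map $B\#D\to\End_F(B)$ is onto. Hence $\dim_FB\le d^2$, and $L\otimes_FB$ is finite simple for every field $L\supset F$.

(ii) Every equivariant left $B$-module $M$ with $\dim_FM<\infty$ is free over $B$.
\end{lemma}

\begin{proof}
(i) $B$ is a simple $B\#D$-module with endomorphism ring $F$, so the density theorem applies.

(ii) By (\ref{comm}), the formula $mb=b_0(m\act b_1)$ makes $M$ a $B$-bimodule. Now we argue as in \cite[Theorem 2.9]{S3}. Write $B\cong P^e$ as a left module, where the multiplicities of the indecomposable summands of $P$ have greatest common divisor $1$. Then $M\cong(M\otimes_BP)^e$. By Theorem \ref{known}(i), a multiple of $M\otimes_BP$ is free, so by the Krull--Schmidt theorem $M\otimes_BP$ is a multiple of $P$. Hence $M$ is a multiple of $B$.
\end{proof}

\subsection{Characteristic polynomials}

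Let $C$ be braided commutative and $z\in C^{\co}$. For a right $C$-module $V$, define
$$
\theta_z:V\otimes H\to V\otimes H,\qquad \theta_z(v\otimes h)=v(z\act h_1)\otimes h_2 .
$$
If $V$ is finite dimensional over a field $L\supset k$ and $C$ acts $L$-linearly, let $P_V\in L[t]$ be the characteristic polynomial of $\theta_z$.

\begin{proposition}\label{char}
Let $B$ be finite simple and $F=B^D$.

(i) For each $z\in B^{\co}$ there is a unique monic $\chi_z\in F[t]$ of degree $d$ such that $P_V=\chi_z^{\dim_LV}$ for all fields $L\supset F$ and all finite dimensional right $L\otimes_FB$-modules $V$. Moreover, $\chi_z(z)=0$.

(ii) If $B^{\co}$ is a field, then $[B^{\co}:F]$ divides $d$.
\end{proposition}

\begin{proof}
Regard $H$ as an object of $\Y$, with the action by right multiplication and the coaction $h\mapsto h_2\otimes S(h_1)h_3$. Then $\Delta:H\to H\otimes H$ and $h\mapsto z\act h$ are morphisms in $\Y$. So $\theta_z$ is an endomorphism of the equivariant left module $M=B\otimes H$, which is free of rank $d$. The map $z\mapsto\theta_z$ is a homomorphism of $F$-algebras, and it is injective since $\theta_z(1\otimes1)=z\otimes1$.

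(i) Filter $M$ by $\theta_z$-invariant equivariant submodules so that each nonzero successive quotient $M_j$ is killed by $\pi_j(\theta_z)$, for a monic irreducible $\pi_j\in F[t]$. Put $F_j=F[t]/(\pi_j)$. Then $M_j$ is an equivariant module over $F_j\otimes_FB$, so it is free of some rank $m_j\ge1$ by Lemma \ref{free}. Set $\chi_z=\prod_j\pi_j^{m_j}$. Comparing ranks over $B$ gives $\deg\chi_z=d$. Also $\chi_z(\theta_z)=0$, so $\chi_z(z)=0$.

The filtration splits over $B$. Hence $V\otimes H=V\otimes_BM$ has a filtration with quotients $(V\otimes_FF_j)^{m_j}$, on which $\theta_z$ is multiplication by $t\in F_j$. This gives the formula for $P_V$. Uniqueness is clear.

(ii) Through $\theta$, the module $M$ is an equivariant module over $B^{\co}\otimes_FB$. It is free by Lemma \ref{free}, and we compare ranks over $B$.
\end{proof}

\subsection{Localization}

We next produce invariants by means of alternating polynomials. This adapts the Razmyslov--Zubrilin method of absorbing traces. Let $C$ be braided commutative. Denote by $W_n$ the $k$-span of the elements
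\begin{equation}\label{wr}
\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,\varphi_1(x_{\sigma(1)})\cdots\varphi_n(x_{\sigma(n)}),
\qquad \varphi_i\in C\#D,\quad x_i\in C.
\end{equation}
This is a stable left ideal, hence a stable ideal.

\begin{lemma}\label{wron}
Let $C\to B$ be an equivariant homomorphism to a finite simple algebra, whose image spans $B$ over $F=B^D$. The image of $W_n$ is zero if $\dim_FB<n$, and nonzero if $\dim_FB=n$.

For $w\in W_n$ and $y\in C$ there is an element of $W_n[t]$, independent of $B$, whose image is $f_y(t)w$ whenever $\dim_FB=n$. Here $f_y\in F[t]$ is the characteristic polynomial of left multiplication by $y$ on $B$.
\end{lemma}

\begin{proof}
In $B$, the expression (\ref{wr}) is $F$-multilinear in all its arguments and alternating in the $x_i$. So it vanishes if $\dim_FB<n$. Let $\dim_FB=n$. If the $x_i$ form a basis and $\varphi_i(x_j)=\delta_{ij}1$, the expression equals $1$. Since $C\#D$ spans $\End_F(B)$ by Lemma \ref{free}(i), the image of $W_n$ is nonzero. Finally, replacing every $x_i$ by $(t-y)x_i$ multiplies the image of (\ref{wr}) by $f_y(t)$.
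\end{proof}

\begin{lemma}\label{inv}
If $C$ is $D$-semiprime, then every stable ideal $J\ne0$ contains a nonzero invariant.
\end{lemma}

\begin{proof}
Let $n\le d^2$ be the largest value of $\dim_{F_\p}B_\p$ over the $D$-prime ideals $\p\not\supset J$. Let $X$ be the set of those $\p\not\supset J$ at which it is attained. By Lemma \ref{wron}, the ideal $I=JW_n$ has nonzero image in $B_\p$ exactly when $\p\in X$. So $I$ embeds equivariantly into $\prod_{\p\in X}B_\p$. By the same lemma, its image is closed under multiplication by the coefficients of the polynomials $f_y\in(\prod_{\p\in X}F_\p)[t]$, $y\in C$.

Fix $\p\in X$. Since $I$ spans $B_\p$ over $F_\p$ and $k$ is infinite, some $y\in I$ is invertible in $B_\p$. By the Cayley--Hamilton theorem, $f_y(0)$ lies in the image of $I$. It is nonzero and invariant.
\end{proof}

\begin{proposition}\label{loc}
Assume that $C$ is $D$-semiprime and that $C^{\co}$ has finitely many minimal primes. Let $R=C^D$, and let $F$ be the total quotient ring of $R$.

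(i) $F$ is a finite direct sum of fields $F_i$. The algebra $C$ embeds into $B=F\otimes_RC=\bigoplus_iB_i$, where $B_i$ is finite simple and $B_i^D=F_i$.

(ii) There are a ring $T$ with $R\subset T\subset F$ and a non-zero-divisor $s\in R$ such that $sT\subset R$ and every element of $C$ is integral over $T$.
\end{proposition}

\begin{proof}
(i) A nilpotent invariant generates a nilpotent stable ideal, so $R$ is reduced. Every minimal prime of $R$ is contracted from a minimal prime of $C^{\co}$, so there are finitely many. Thus $F=\bigoplus_iF_i$. The annihilator in $C$ of a non-zero-divisor of $R$ is a stable ideal without nonzero invariants, so it vanishes by Lemma \ref{inv}. Hence $C\subset B$ and $B^D=F$. A nonzero stable ideal of $B_i=F_iB$ meets $C$ nontrivially, so it contains a nonzero element of $F_i$. Therefore $B_i$ is $D$-simple, and it is finite simple by Lemma \ref{hull}(ii).

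(ii) Let $T_i\subset F_i$ be the $R$-algebra generated by the coefficients of the polynomials $f_y$, $y\in C$, computed in $B_i$. Put $n_i=\dim_{F_i}B_i$. By Lemma \ref{wron}, $(C\cap B_i)W_{n_i}$ is a nonzero stable ideal of $C$ which is closed under multiplication by $T_i$. Choose a nonzero invariant $s_i$ in it. Then $s_iT_i\subset C\cap F=R$. Take $T=\bigoplus_iT_i$ and $s=\sum_is_i$.
\end{proof}

\subsection{Modules with the same central character}

\begin{proposition}\label{fiber}
Let $C$ be braided commutative and integral over $Z=C^{\co}$. Let $C_0$ be a finitely generated stable subalgebra, $z\in Z\cap C_0$, and $C_1=ZC_0$.

(i) $C_1$ is a finite $Z$-module.

(ii) Let $\Omega\supset k$ be an algebraically closed field. Let $V,V'$ be finite dimensional right $\Omega\otimes C_1$-modules on which $Z$ acts by the same homomorphism $\alpha:Z\to\Omega$. Then $P_V^{\dim V'}=P_{V'}^{\dim V}$.
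\end{proposition}

\begin{proof}
(i) The $Z$-algebra $C_1$ is finitely generated, integral and PI, so it is finite by Shirshov's theorem \cite[13.8.8]{McR}.

(ii) After extending scalars, we may assume $\Omega=k$. Let $Z^h$ be the Henselization of $Z$ at $\Ker\alpha$, with maximal ideal $\mathfrak n$. Put $E=Z^h\otimes_ZC_1$. This is an $H$-comodule algebra, finite over $Z^h$, and its coinvariants are $Z^h$ because $Z^h$ is flat over $Z$. Its Jacobson radical $\mathfrak J$ contains $\mathfrak nE$ and is nilpotent modulo $\mathfrak nE$. Both $V$ and $V'$ are $E$-modules.

There are finitely many simple $E$-modules, and they are finite dimensional and simple over $C_0$. For each of them, the largest stable ideal of $C_0$ annihilating it is $D$-prime of finite codimension. By Lemma \ref{hull}(ii), it is a maximal stable ideal. Let $\m_1,\dots,\m_r$ be the distinct ideals so obtained. It suffices to show that $r=1$. Indeed, then all composition factors of $V$ and $V'$ are modules over the finite simple algebra $C_0/\m_1$, whose field of invariants is $k$, and Proposition \ref{char} applies.

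Suppose $r>1$, and put $I=\m_1E$ and $I'=\m_2\cdots\m_rE$. These are proper ideals and subcomodules of $E$. Since $E=Z^hC_0$ and stable ideals of $C_0$ commute,
$$
I+I'=E,\qquad II'=I'I\subset\mathfrak J .
$$
Choose $x\in I$ with $1-x\in I'$. As $Z^h$ is Henselian, $Z^h[x]$ is a product of local rings. Let $e$ be the sum of the identity elements of the factors in which $x$ is invertible, and let $e'=1-e$. Then $e\in I$ and $e'\in I'$.

We claim that $e$ is central. Let $X=eEe'$. Then $X\subset II'=I'I$, so
$$
X\subset eI'(e+e')Ie'\subset(eI'e)X+X(e'Ie')\subset(e\mathfrak Je)X+X(e'\mathfrak Je').
$$
The last inclusion holds because $eI'$ and $Ie'$ lie in $II'$. Iterating gives $X\subset\mathfrak nX$, so $X=0$ by Nakayama's lemma. Likewise $e'Ee=0$, which proves the claim.

It follows that $\delta(e)(e'\otimes1)$ and $\delta(e')(e\otimes1)$ are idempotents. They lie in $\mathfrak J\otimes H$, which is contained in the radical of $E\otimes H$, so they vanish. Hence $\delta(e)=e\otimes1$. Thus $e$ is an idempotent of the local ring $Z^h$, and so $I=E$ or $I'=E$, a contradiction.
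\end{proof}

\section{Central invariants of comodule algebras}

\subsection{The main theorem}

As before, $A$ is a $K$-comodule algebra with center $Z$, and $Q$ is the total quotient ring of $Z$. We say that $Z$ is \emph{weakly normal} if it is reduced and contains every $x\in Q$ such that $x^2,x^3\in Z$ or, in characteristic $p$, such that $x^p\in Z$. In characteristic zero this is seminormality. We consider the following conditions.

(1) $A$ is $K$-semiprime, and $Z$ has finitely many minimal primes.

(2) $Z$ is Noetherian, or $A$ is a finite $Z$-module.

(3) $Z$ is weakly normal.

(4) $Z$ is reduced, and some left $A$-module is finitely generated, projective and faithful over $Z$.

\begin{theorem}\label{main}
Assume (1), and let $F$ be the total quotient ring of $Z^K$.

(i) $F$ is a finite direct sum of fields, and $Q=F\otimes_{Z^K}Z$ is finite over $F$. Each $z\in Z$ is a root of a canonical monic polynomial $\chi_z\in F[t]$ of degree $d=\dim K$. If $Z$ is a domain, then $[Q:F]$ divides $d$.

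(ii) Assume (2). Let $Z'\subset Q$ be generated over $Z$ by the coefficients of $\chi_z$. Then $\Spec Z'\to\Spec Z$ is a finite universal homeomorphism.

(iii) Assume (2) and (3). Then $\chi_z\in Z^K[t]$ for all $z\in Z$. So $Z$ is integral of degree at most $d$ over $Z^K$.

(iv) Assume (4). Then a power of $\chi_z$ lies in $Z^K[t]$, so $Z$ is integral over $Z^K$.

(v) In the situation of (iii) or (iv), if $A$ is a finite $Z$-module, then $A$ is integral over $Z^K$. If $Z$ is a finitely generated $k$-algebra, then so is $Z^K$, and $Z$ is a finite $Z^K$-module.
\end{theorem}

The proof occupies the next subsection.

\begin{remark}
1. In \cite[Theorems 3.1, 5.1]{Et}, the hypotheses force the given central subalgebra to be the whole center. They imply (1), (2), and one of (3), (4). So those theorems are special cases of Theorem \ref{main}.

2. The degree $d$ in (iii) is attained by a Galois field extension of degree $d$.

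3. In characteristic $p$, part (ii) implies that $\chi_z^{p^e}\in Z^K[t]$ for large $e$. There the role of (3) is to give the degree $d$; see Example \ref{eight}.
\end{remark}

\begin{corollary}
Let $A$ be any prime $K$-comodule algebra. Then the degree of $Q$ over the quotient field of $Z^K$ divides $\dim K$. If $Z$ is finitely generated and weakly normal, then $Z^K$ is finitely generated and $Z$ is finite over it.
\end{corollary}

For example, this applies to division algebras of infinite dimension over their centers, and to matrix algebras over enveloping algebras of complex semisimple Lie algebras.

\subsection{Proof of Theorem \ref{main}}

Let $C=C(A)$. By Proposition \ref{full}, we may apply Proposition \ref{loc} with $R=Z^K$. We keep its notation.

(i) The ring $B^{\co}=F\otimes_RZ$ is finite over $F$, hence Artinian. It is obtained from $Z$ by inverting non-zero-divisors, so it equals $Q$. Define $\chi_z$ by applying Proposition \ref{char}(i) in each $B_i$. The divisibility is Proposition \ref{char}(ii). Note also that $Z\cap F=Z^K$.

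(ii) First, $C$ is integral over $Z$. If $A$ is finite over $Z$, this is Proposition \ref{full}(iii). If $Z$ is Noetherian, the ring $ZT\subset s^{-1}Z$ is a finite $Z$-module, and $C$ is integral over it.

Choose a finitely generated stable subalgebra $C_0\subset C$ which contains $z$ and spans $B$ over $F$. By Proposition \ref{fiber}(i), $C_1=ZC_0$ is finite over $Z$. For a residue field $L$ of $Q$, put $V_L=L\otimes_QB$ and $m=\dim_LV_L$. We have $m>0$, since $B$ is a finite faithful $Q$-module. By Proposition \ref{char},
\begin{equation}\label{generic}
P_{V_L}=\chi_z^m\quad\text{in }L[t].
\end{equation}
The endomorphism $\theta_z$ of the finite $Z$-module $C_1\otimes H$ is integral over $Z$. By (\ref{generic}), the roots of $\chi_z$ in $\overline L$ are therefore integral over $Z$. This holds for all residue fields of the Artinian ring $Q$, so the coefficients of $\chi_z$ are integral over $Z$. Thus $\Spec Z'\to\Spec Z$ is finite and surjective.

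It remains to show that a homomorphism $\alpha$ from $Z'$ to an algebraically closed field $\Omega$ is determined by its restriction to $Z$. A minimal prime of $Z'$ inside $\Ker\alpha$ is the kernel of the map to some residue field $L$ of $Q$. By the extension theorem for places, there is a valuation ring $O$ of $L$, containing the image of $Z'$, such that $\alpha$ extends to a homomorphism $O\to\Omega$.

Let $\mathcal V$ be the $O$-span of the image of $C_1$ in $V_L$. It is finitely generated, torsion-free and spans $V_L$, so it is free of rank $m$. Then $V=\Omega\otimes_O\mathcal V$ is a right $\Omega\otimes C_1$-module of dimension $m$ on which $Z$ acts by $\alpha$. By (\ref{generic}), $P_V=\alpha(\chi_z)^m$.

Let $\alpha':Z'\to\Omega$ agree with $\alpha$ on $Z$, and let $V'$ be the corresponding module, of dimension $m'$. Proposition \ref{fiber}(ii) gives $\alpha(\chi_z)^{mm'}=\alpha'(\chi_z)^{mm'}$. Since the polynomials are monic, $\alpha(\chi_z)=\alpha'(\chi_z)$, that is, $\alpha=\alpha'$.

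(iii) A finite ring extension which induces a universal homeomorphism is a finite tower of extensions $R_1\subset R_1[x]$, in each of which either $x^2,x^3\in R_1$, or $px,x^p\in R_1$ for a prime $p$ \cite{St}. By (3), every step of such a tower for $Z\subset Z'$ is trivial. So the coefficients of $\chi_z$ lie in $Z\cap F=Z^K$.

(iv) Let $V$ be the module in (4). By Proposition \ref{full}(iv), it is a right $C$-module. On each of the finitely many connected components of $\Spec Z$ it has a constant rank $m_j>0$, and $\theta_z$ has a characteristic polynomial on $V\otimes H$ with coefficients in the corresponding summand of $Z$. As $Z$ is reduced, $Q$ is a direct sum of fields $L$. Applying Proposition \ref{char} to each $L\otimes_ZV$, we see that this polynomial is $\chi_z^{m_j}$. So if $m$ is a common multiple of the $m_j$, the coefficients of $\chi_z^m$ lie in $Z\cap F=Z^K$.

(v) This follows from the transitivity of integrality and the Artin--Tate lemma. \qed

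\subsection{Isolated singularities}

\begin{corollary}\label{isol}
Let $A$ be $K$-semiprime. Suppose that $Z$ is finitely generated, reduced, and weakly normal outside finitely many closed points. Then $Z$ is a finite $Z^K$-module.
\end{corollary}

\begin{proof}
Let $z\in Z$, and let $Z'$ be as in Theorem \ref{main}(ii). The module $Z'/Z$ is supported at finitely many closed points. So the conductor $\mathfrak c=\{x\in Z':xZ'\subset Z\}$ has finite codimension in $Z'$. For a coefficient $c$ of $\chi_z$, there is then a monic $f\in k[t]$ with $f(c)\in\mathfrak c\cap F\subset Z^K$. Hence $c$ is integral over $Z^K$, and so is $z$.
\end{proof}

\subsection{Examples}

Conditions (1) and (2) alone do not give integrality.

\begin{theorem}\label{counter}
Let ${\rm char}\,k=0$, and let $K$ be unimodular and not semisimple. There is a $K$-semiprime comodule algebra $A$, finite over its finitely generated center $Z$, such that $Z$ is not integral over $A^K$, $A$ is not a finite $A^K$-module, and $A^K=Z^K$ is not Noetherian.
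\end{theorem}

\begin{proof}
Let $\Lambda\in K$ be a nonzero two-sided integral. It is central, and $\Lambda^2=0$. Let $\lambda\in K^*$ be the integral with $\lambda(x_1)x_2=\lambda(x)1$ and $\lambda(\Lambda)=1$. By \cite{LR}, $K$ is not cosemisimple, so $\lambda(1)=0$.

Let $K$ coact on the polynomial ring $K[a,b]$ by its coproduct, with $a,b$ invariant. Extend $\lambda$ by $k[b]$-linearity, and set
$$
A=\Bigl\{\,f=\sum_if_i(b)a^i\in K[a,b]\ :\ f_0\in k[b],\quad\lambda(f_1)=\frac{df_0}{db}\,\Bigr\}.
$$
This is a subalgebra by the Leibniz rule, and a subcomodule because $\lambda$ is an integral. It contains $a^2K[a,b]$. So a nonzero costable ideal of $A$ spans a nonzero costable ideal of $K\otimes k(a,b)$, which must be the whole algebra. Hence $A$ is $K$-semiprime.

The elements $a$ and $z=b+a\Lambda$ lie in $Z$. Since $(b-z)^2=0$, the algebra $K[a,b]$ is a finite module over $k[a,z]$. The same is then true of $A$ and $Z$. Because $\lambda(1)=0$,
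$$
A^K=A\cap k[a,b]=k+a\,k[a,b].
$$
This ring is central and is not Noetherian. The homomorphism $A\to k[b]$, $f\mapsto f_0$, sends $A^K$ to $k$ and $z$ to $b$. So $z$ is not integral over $A^K$, and $A$ is not finite over $A^K$.
\end{proof}

\begin{example}\label{eight}
Let $K$ be the $8$-dimensional Nichols Hopf algebra, generated by a grouplike element $g$ and skew-primitive elements $x,y$ which pairwise anticommute, with $g^2=1$ and $x^2=y^2=0$. Here $\Lambda=(1+g)xy$. The center of $K$ is local, so the counit identifies $Z$ modulo its nilradical with $k[a,b]$. Thus in (3) it is not enough that $Z$ be smooth modulo nilpotents.

For this $K$ the construction also works in odd characteristic $p$, and gives $A^K=k[b^p]+a\,k[a,b]$. Every monic equation for $z$ over $A^K$ then has degree at least $p$. So without (3) the degree is not bounded in terms of $\dim K$.
\end{example}

\section{Centers with arbitrary singularities}

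In this section ${\rm char}\,k=0$.

\subsection{The Drinfeld element}

Write the $R$-matrix of $D$ as $\mathcal R=\sum_ih_i\otimes f_i$ with $f_i\in K$, and let $u=\sum_iS(f_i)h_i$ be the Drinfeld element. Recall from \cite{Dr} that $S^2$ is conjugation by $u$, that $uS(u)^{-1}$ is grouplike and commutes with $u$, and that
\begin{equation}\label{drin}
\Delta(u)=(\mathcal R_{21}\mathcal R)^{-1}(u\otimes u)=(u\otimes u)(\mathcal R_{21}\mathcal R)^{-1}.
\end{equation}
Since $S^2$ and all grouplike elements have finite order, there is $m\ge1$ such that $u^m$ is central and equals $S(u)^m$. So $u$ and $S(u)$ have the same unipotent part, and it is central. Let $N\in D$ be its logarithm, a central nilpotent element.

\begin{definition}
We say that $K$ has \emph{property (L)} if the left $D$-module $\Ker N/(\Ker N\cap ND)$ is semisimple. Here $\Ker N$ is the kernel of multiplication by $N$ on $D$.
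\end{definition}

\begin{lemma}\label{N}
(i) If $\Lambda$ is a left integral of $K$, then $N\Lambda=0$ in $D$.

(ii) $N$ acts by zero on every $D$-semiprime braided commutative algebra $C$.
\end{lemma}

\begin{proof}
(i) We have $S(u)=\sum_ih_iS(f_i)$, so $S(u)\Lambda=\sum_ih_i\varepsilon(f_i)\Lambda=\Lambda$.

(ii) By (\ref{drin}) and braided commutativity, $u$ acts on $C$ by an algebra automorphism. Hence so does its unipotent part, and $N$ acts by a derivation. Let $n$ be maximal with $N^nC\ne0$. If $n\ge1$, then for all $x,y\in C$,
$$
0=N^{2n}(xy)=\binom{2n}{n}(N^nx)(N^ny).
$$
So the stable subspace $N^nC$ generates a nonzero stable ideal of square zero, which is impossible.
\end{proof}

\subsection{Integrality}

\begin{theorem}\label{sing}
Suppose that $A$ is torsion-free over its center $Z$, and that $Q\otimes_ZA$ is semisimple and finite over $Q$. (By Posner's theorem, this holds for every prime PI algebra.) Assume either that $K$ has property (L), or that the coradical of $K^*$ is a Hopf subalgebra.

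(i) $Z^K$ is a direct summand of $Z$ as a $Z^K$-module.

(ii) If $Z$ is Noetherian, then $Z^K$ is Noetherian and $Z$ is integral over it.

(iii) If $Z$ is finitely generated, then so is $Z^K$, and $Z$ is finite over it.
\end{theorem}

The case of the coradical is close to the arguments of \cite{EW,Er2} and is included for completeness.

\begin{proof}
(i) The hypotheses imply (1), so we may use the notation of Section 3. The $H$-module algebra $A_F=F\otimes_{Z^K}A$ equals $Q\otimes_ZA$. It is semisimple and finite over $F$, hence separable. Let $\sum_ja_j\otimes b_j$ be a separability idempotent. Since $A$ is torsion-free, the centralizer of $A_F$ in $A_F\#H$ is $B$. So $\pi(x)=\sum_ja_jxb_j$ is a projection of $A_F\#H$ onto $B$ which commutes with the coaction of $H$.

Assume (L). Let $\Lambda\in K$ be a nonzero left integral, and choose $h\in H$ with $\Lambda(h)=1$. Then $h_1\Lambda(h_2)=1$. Given $z\in Z$, put $c=\pi(zh)\in B$. We get $\Lambda\cdot c=\pi(z)=z$. By Lemma \ref{N}(ii), the map $D\to B$, $x\mapsto x\cdot c$, kills $ND$. So $Dz$ is a quotient of $D\Lambda/(D\Lambda\cap ND)$. By Lemma \ref{N}(i), the latter is a submodule of $\Ker N/(\Ker N\cap ND)$. Hence the $D$-submodule of $C$ generated by $Z$ is semisimple. Its projection onto the invariants restricts to a $Z^K$-linear retraction $Z\to Z^K$.

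Assume instead that the coradical $H_0$ of $H$ is a Hopf subalgebra. By \cite{LR}, $H_0$ is semisimple and involutive, so its integral $e$ with $\varepsilon(e)=1$ is cocommutative. Hence $e_2\otimes S(e_1)e_3=e\otimes1$. For $z\in Z$, the element $y=z\act e$ therefore lies in $Z$, and it is $H_0$-invariant. The operator $\theta_y-y$ on $B\otimes H$ lowers the coradical filtration, so it is nilpotent. But $\theta_y$ and $y$ commute, and they are semisimple over $F$ because $Q$ is reduced. Thus $\theta_y=y$, which means that $y\in Z^K$. So $z\mapsto z\act e$ is the required retraction.

(ii) By (i), $IZ\cap Z^K=I$ for every ideal $I$ of $Z^K$, so $Z^K$ is Noetherian. The ring $T\subset s^{-1}Z^K$ of Proposition \ref{loc}(ii) is then finite over $Z^K$, and $Z$ is integral over $T$.

(iii) This follows from (ii) and the Artin--Tate lemma.
\end{proof}

\subsection{Small quantum groups}

A nilpotent endomorphism $\nu$ has a \emph{monodromy filtration} $M_\bullet$, characterized by $\nu M_j\subset M_{j-2}$ and $\nu^j:{\rm gr}_j\cong{\rm gr}_{-j}$ for $j\ge0$ \cite[1.6]{De}. Say that a braided tensor category has \emph{property (M)} if, for all simple objects $X,X'$, the monodromy filtration on $X\otimes X'$ of the logarithm of the unipotent part of the squared braiding has semisimple quotients.

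Braided fusion categories have property (M). The property is preserved by reversing the braiding. It is also preserved by Deligne products, since monodromy filtrations are compatible with tensor products in characteristic zero \cite[1.6.9]{De}.

\begin{lemma}\label{ML}
If $\Rep D$ has property (M) and has a simple projective object $P$, then $K$ has property (L).
\end{lemma}

\begin{proof}
The element $N$ kills simple modules. So by (\ref{drin}), it acts on $X\otimes X'$ as minus the logarithm in (M). The projective cover of a simple module $X$ is a direct summand of $P\otimes P^*\otimes X$. This module is the direct sum of the modules $P\otimes X'$, where $X'$ runs over the composition factors of $P^*\otimes X$. Hence the monodromy filtration of $N$ on $D$ has semisimple quotients. Finally, $\Ker N\subset M_0$ and $\Ker N\cap M_{-1}=\Ker N\cap ND$, so the module in (L) embeds into ${\rm gr}_0$.
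\end{proof}

Now let $k=\mathbb C$, and let $\mathfrak g$ be a simple Lie algebra with Borel subalgebra $\mathfrak b$. Let $q$ be a root of unity of odd order $\ell\ge5$. We assume that $\ell$ is prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$.

\begin{proposition}\label{uq}
The category $\Rep u_q(\mathfrak g)$ has property (M).
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the category of finite dimensional $u_q(\mathfrak g)$-modules graded by the weight lattice. Forgetting the grading is a braided functor. It takes simple objects to simple objects, and every simple module arises in this way. So it suffices to treat $\mathcal C$.

By the theorem of Bezrukavnikov, Finkelberg and Schechtman \cite[Part III]{BFS}, $\mathcal C$ is equivalent, as a braided category, to the category of finite factorizable sheaves. We use two features of this description.

(a) Once an upper bound for the weights is fixed, an object $X$ gives perverse sheaves $X^\alpha$ on spaces of colored configurations on the line, where $\alpha$ runs over the positive cone of the root lattice. The functors $X\mapsto X^\alpha$ are exact. For given $X,X'$, the map $\Hom(X,X')\to\Hom(X^\alpha,X'^\alpha)$ is bijective for large $\alpha$ \cite[III, \S5]{BFS}.

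(b) For simple $X,X'$, the sheaf $(X\otimes X')^\alpha$ is the sheaf of nearby cycles, as two marked points of the line collide, of the intermediate extension of a rank one local system with finite monodromy. The squared braiding is the monodromy of these nearby cycles \cite[II, \S10; III, \S6 and Chapter 2]{BFS}.

By Gabber's theorem \cite[5.1.2]{BB}, the quotients of the monodromy filtration on such nearby cycles are pure. Hence they are semisimple perverse sheaves \cite[5.3.8 and \S6]{BBD}. Let $Y$ be a quotient of the monodromy filtration on $X\otimes X'$, and let $Y'\subset Y$ be a subobject. Then each inclusion $Y'^\alpha\subset Y^\alpha$ has a retraction. By (a), for large $\alpha$ it comes from a retraction $Y\to Y'$. So $Y$ is semisimple.
\end{proof}

\begin{corollary}\label{quantum}
Let $K$ be obtained from Hopf algebras $u_q(\mathfrak g)$, $u_q(\mathfrak b)$ as above and semisimple Hopf algebras by taking tensor products, duals and twists. Then $K$ has property (L). Consequently, if $K$ coacts on a prime algebra $A$ which is finite over its finitely generated center $Z$, then $Z^K$ is finitely generated and $A$ is a finite $Z^K$-module.
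\end{corollary}

\begin{proof}
For $K=u_q(\mathfrak g)$, which is factorizable, $\Rep D$ is the Deligne product of $\Rep u_q(\mathfrak g)$ and its reverse. For $K=u_q(\mathfrak b)$ it is, up to reversal, the product of $\Rep u_q(\mathfrak g)$ and a pointed fusion category. For semisimple $K$ it is a fusion category. Tensor products of Hopf algebras give Deligne products, while duals and twists change $\Rep D$ at most by reversing the braiding. So in all cases $\Rep D$ has property (M) by Proposition \ref{uq}, and the Steinberg modules provide a simple projective object. Now apply Lemma \ref{ML} and Theorem \ref{sing}.
\end{proof}

\begin{remark}
The Hopf algebra $u_q(\mathfrak g)$ is unimodular, so Theorem \ref{counter} shows that ``prime'' cannot be replaced by ``$K$-semiprime'' in Corollary \ref{quantum}. A proof of property (L) for all $K$ would extend the corollary to every finite dimensional Hopf algebra in characteristic zero.
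\end{remark}

\begin{thebibliography}{BBD}

\bibitem[BL]{BL} Yu. Bahturin, V. Linchenko, Identities of algebras with actions of Hopf algebras, J. Algebra 202 (1998).

\bibitem[BB]{BB} A. Beilinson, J. Bernstein, A proof of Jantzen conjectures, Adv. Soviet Math. 16, Part 1 (1993).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg, V. Schechtman, Factorizable sheaves and quantum groups, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[CW]{CW} M. Cohen, S. Westreich, From supersymmetry to quantum commutativity, J. Algebra 168 (1994).

\bibitem[Da]{Da} A. Davydov, Full centre of an $H$-module algebra, Comm. Algebra 40 (2012).

\bibitem[De]{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).

\bibitem[Dr]{Dr} V. Drinfeld, On almost cocommutative Hopf algebras, Leningrad Math. J. 1 (1990).

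\bibitem[Er1]{Er1} M. Eryashkin, Invariants and rings of quotients of $H$-semiprime $H$-module algebras satisfying a polynomial identity, Russian Math. (Iz. VUZ) 60 (2016), no. 5, 18--34.

\bibitem[Er2]{Er2} M. Eryashkin, Invariants of the action of a semisimple Hopf algebra on PI-algebra, Izv. Vyssh. Uchebn. Zaved. Mat. 2016, no. 8, 21--34.

\bibitem[Et]{Et} P. Etingof, Galois bimodules and integrality of PI comodule algebras over invariants, J. Noncommut. Geom. 9 (2015); arXiv:1306.3821.

\bibitem[EW]{EW} P. Etingof, C. Walton, Pointed Hopf actions on fields, I, Transform. Groups 20 (2015); arXiv:1403.4673.

\bibitem[LR]{LR} R. Larson, D. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple, J. Algebra 117 (1988); Semisimple cosemisimple Hopf algebras, Amer. J. Math. 110 (1988).

\bibitem[McR]{McR} J. McConnell, J. Robson, Noncommutative Noetherian rings, Amer. Math. Soc., 2001.

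\bibitem[S1]{S1} S. Skryabin, Invariants of finite Hopf algebras, Adv. Math. 183 (2004).

\bibitem[S2]{S2} S. Skryabin, Projectivity and freeness over comodule algebras, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[S3]{S3} S. Skryabin, Subrings of invariants for actions of finite dimensional Hopf algebras, arXiv:1903.06358.

\bibitem[St]{St} The Stacks Project, Chapter ``Morphisms of Schemes'', Section ``Universal homeomorphisms of affine schemes''.

\bibitem[T]{T} A. Totok, Actions of Hopf algebras, Sb. Math. 189 (1998).

\bibitem[Zh]{Zh} S. Zhu, Integrality of module algebras over its invariants, J. Algebra 180 (1996).

\end{thebibliography}

\end{document}
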